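# A rule of signs for subdivision operators and symmetric decompositions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brändén and Solus proved that the barycentric subdivision operator produces a real-rooted symmetric decomposition when two sequences attached to the input are nonnegative. We remove both hypotheses: for arbitrary real input, the numbers of zeros off the nonpositive axis are bounded, sharply, in terms of the sign changes of these sequences. The bounds also hold for colored barycentric and edgewise subdivisions. We then prove the full conclusion of Brändén and Solus assuming only that certain weighted partial sums are nonnegative. Finally, we show that the conclusion cannot be strengthened to interlacing, answering questions of Brändén–Solus and of Jochemko.

## 1. Introduction

Let $\mathbb R_n[x]$ be the space of real polynomials of degree at most $n$, and put $I_np=x^np(1/x)$. Every $h\in\mathbb R_d[x]$ has a unique *symmetric decomposition* $h=a+xb$ with $I_da=a$ and $I_{d-1}b=b$, namely
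$$a=\frac{h-xI_dh}{1-x},\qquad b=\frac{I_dh-h}{1-x}.\tag{1}$$

Define linear operators $L_n$ and $U_r^n$ on $\mathbb R_n[x]$ by
$$L_n(x^k)=p_{n,k}:=(1-x)^{n+1}\sum_{m\ge0}m^k(m+1)^{n-k}x^m,$$
$$U_r^nq=S_r\big((1+x+\dots+x^{r-1})^nq\big),\qquad\text{where } S_r\sum_l u_lx^l=\sum_l u_{rl}x^l .$$
The operators $L_d$, $U_r^d$ and $U_r^dL_d$ send the $h$-polynomial of a $(d-1)$-dimensional simplicial complex to that of its barycentric, $r$-fold edgewise and $r$-colored barycentric subdivision, respectively [AT]. Note that $U_1^dL_d=L_d$.

Throughout, $d\ge2$, $c=\sum_{k=0}^dc_kx^k$, and
$$\beta_k=(c_d+c_{d-1}+\dots+c_{d-k})-(c_0+c_1+\dots+c_k),\qquad 0\le k\le d-1 .$$
Thus $\beta:=\sum\beta_kx^k=(I_dc-c)/(1-x)$ and $\beta_k=\beta_{d-1-k}$.

### Known results

If all $c_k\ge0$, then $L_dc$ is real-rooted (Brändén [B, Theorem 4.2]; see also Brenti–Welker [BW]). The main general theorem of Brändén and Solus is the following.

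**Theorem** [BS, Theorem 2.13]. *If all $c_k\ge0$ and all $\beta_k\ge0$, then both parts of the symmetric decomposition of $L_dc$ are real-rooted.*

Athanasiadis and Tzanaki [AT] extended this, with the same hypotheses on $c$, to uniform triangulations having the strong interlacing property. These include $U_r^dL_d$ for $r\ge1$ and $U_r^d$ for $r\ge d$. They also showed that $b$ interlaces $a$ if in addition $c_kc_{d-k-1}\le c_{k+1}c_{d-k}$ for all $k$. Jochemko [Jo] proved related results for $U_r^{d+1}$.

For $L_dc$ itself, de Castro [dC] recently allowed some negative $c_k$. He proved real-rootedness on the cone generated by the $p_{d,k}$ and the differences $p_{d,k+1}-(2-\sqrt3)p_{d,k}$, $1\le k\le d-2$.

### New results

Let $Z(p)$ be the number of zeros of $p$ in $\mathbb C\setminus(-\infty,0]$, counted with multiplicity, and put $Z(0)=0$. Let $\operatorname{var}$ denote the number of sign changes of a sequence, ignoring zeros. For a polynomial it refers to the coefficient sequence.

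**Theorem 1.** *Let $T_d=U_r^dL_d$ with $r\ge1$, or $T_d=U_r^d$ with $r\ge d$. Let $c\in\mathbb R_d[x]$ be arbitrary, and let $(a,b)$ be the symmetric decomposition of $h=T_dc$. Then*
$$Z(h)\le\operatorname{var}(c),\qquad Z(a)\le2\operatorname{var}(c),\qquad Z(b)\le\operatorname{var}(\beta).$$
*For $T_d=L_d$ the bounds are sharp: the first is attained with every value up to $d$, the second with every even value up to $d$, and the third with every even value up to $d-1$.*

The theorems of [B] and [BS] are the case of no sign changes, as are their real-rootedness analogues in [AT] for these operators. We make no claim for the whole abstract class of triangulations in [AT].

As an application, a $(d-1)$-dimensional complex satisfying Serre's condition $(S_s)$, $s\le d$, has $h_0,\dots,h_s\ge0$ by [MT]. So the $h$-polynomial of its barycentric subdivision has at most $d-s$ zeros off $(-\infty,0]$. For $s=d$ this is the Brenti–Welker theorem for Cohen–Macaulay complexes.

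The next theorem keeps the conclusion of Brändén and Solus and weakens both hypotheses.

**Theorem 2.** *Suppose that $0\le c_0\le c_d$ and*
$$\sum_{k=1}^jk\,c_k\ge0\quad(1\le j\le d-1),\qquad\sum_{k=1}^jk\,\beta_k\ge0\quad\Big(1\le j\le\frac{d-1}2\Big).$$
*Then both parts of the symmetric decomposition of $L_dc$ are real-rooted and have nonnegative coefficients. In particular, $L_dc$ is alternatingly increasing.*

For example, $(1,4,10,4,5,5)$ is the $h$-vector of a Cohen–Macaulay complex and has $\beta=(4,5,-1,5,4)$. Theorem 2 applies to it, while the theorems of [BS] and [AT] do not.

When the first half of $\beta$ changes sign at most once, a single linear inequality is necessary and sufficient.

**Theorem 3.** *Let $M=\lfloor(d-1)/2\rfloor$, and write the second part of the decomposition of $L_dc$ as $b=\sum_{j=0}^M\gamma_jx^j(1+x)^{d-1-2j}$. Suppose $\beta_0>0$ and $\operatorname{var}(\beta_0,\dots,\beta_M)\le1$. Then $b$ is real-rooted with nonnegative coefficients if and only if $\gamma_M\ge0$.*

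These results come from a general rule of signs. A matrix is *totally nonnegative* (TN) if all its minors are nonnegative. Call a sequence $(g_s)_{s\in\mathbb Z}$ of nonzero Laurent polynomials a *TN chain of period $m$* if $g_{s+m}=xg_s$ and the matrix $([x^l]g_s)_{s,l\in\mathbb Z}$ is TN. Following Athanasiadis and Wagner [AW], nonzero polynomials $(g_1,\dots,g_m)$ are *fully interlacing* if they extend to a TN chain of period $m$. Nonnegative combinations of such polynomials are real-rooted [AW]. We treat arbitrary combinations.

**Theorem 4.** *Let $(g_1,\dots,g_m)$ be fully interlacing, and let*
$$H=\sum_{j=0}^J(-x)^j\sum_{k=1}^mc_{j,k}\,g_k,\qquad c_{j,k}\in\mathbb R .$$
*Then $Z(H)\le J+\operatorname{var}(c_{0,1},\dots,c_{0,m},c_{1,1},\dots,c_{J,m})$. In particular,*
$$Z(c_1g_1+\dots+c_mg_m)\le\operatorname{var}(c_1,\dots,c_m).$$

Section 6 shows that $b$ need not interlace $a$, even in the two geometric applications in [BS]: zonotopes and doubly Cohen–Macaulay complexes.

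## 2. Tools

We use the following classical facts. For the first three, see [P].

**(T1)** Products of TN matrices are TN. Repeating or deleting rows preserves total nonnegativity.

**(T2)** If $R$ is a finite TN matrix and $u$ is a row vector, then $\operatorname{var}(uR)\le\operatorname{var}(u)$. If equality holds and $uR\ne0$, then the first nonzero entries of $u$ and $uR$ have the same sign.

**(T3)** (Fekete.) If all minors on consecutive rows and consecutive columns are positive, then all minors are positive.

For real-rooted polynomials with nonnegative coefficients, write $f\prec g$ if $f$ *interlaces* $g$. This means that the zeros $\xi_i$ of $f$ and $\eta_i$ of $g$ satisfy $\eta_1\ge\xi_1\ge\eta_2\ge\xi_2\ge\cdots$. The relation is preserved under nonzero limits of bounded degree, and it implies that $g/f$ is nondecreasing between its poles. If also $f(0)>0$, then
$$\frac gf=\rho_0+\sum_i\rho_i\frac x{x+t_i}+\rho_\infty x,\qquad\rho_0,\rho_i,\rho_\infty\ge0,\tag{2}$$
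where the $-t_i$ are the distinct zeros of $f$.

**(T4)** If $(f,g)$ is fully interlacing, then $f\prec g$. This combines the Hurwitz criterion with the Hermite–Biehler theorem; see [AW, Section 2].

The next lemma is a known variant of (T3); compare Cryer [C].

**Lemma 5.** *Let $R$ have finitely many columns, which are linearly independent. If all minors of $R$ on consecutive columns (and arbitrary rows) are nonnegative, then $R$ is TN.*

*Proof.* We may restrict to a finite set of rows on which the columns are still independent. For $0<q<1$, all minors of the Gaussian matrix $K_q=(q^{(s-s')^2})_{s,s'}$ are positive. By Cauchy–Binet and independence, all minors of $K_qR$ on consecutive columns are positive. Apply (T3) and let $q\to0$. ∎

## 3. Proof of Theorem 4

Suppose first that
$$(f,g_1,\dots,g_m)\text{ is fully interlacing},\quad f(0)>0,\quad g_k(0)=0,\quad\deg g_k\le\deg f.\tag{3}$$
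By (T4) and (2),
$$\frac{g_k}f=\sum_{i=1}^N\rho_{k,i}\frac x{x+t_i},\qquad0<t_1<\dots<t_N,\quad\rho_{k,i}\ge0.\tag{4}$$
We keep only the poles that occur for some $k$, so that $\sigma_i:=\sum_k\rho_{k,i}>0$. The following is the key step.

**Proposition 6.** *Assume (3). The matrix $R=(t_i^{\,j}\rho_{k,i})$, with rows $(j,k)\in\mathbb Z\times\{1,\dots,m\}$ in lexicographic order and columns $i=1,\dots,N$, is TN.*

*Proof.* Let $\Sigma_j=(\sigma_it_i^{\,j})_i$ be the sum of the rows $(j,1),\dots,(j,m)$. By the Vandermonde formula,
$$\det(\Sigma_0,\dots,\Sigma_{N-1})>0.\tag{5}$$
In particular, the columns of $R$ are independent.

*Step 1: minors of order $N$.* Shifting all indices $j$ multiplies the columns by positive numbers. So fix $J\ge N-1$ and consider rows $(j_1,k_1)<\dots<(j_N,k_N)$ with $0\le j_s\le J$.

For a list of $N+J+1$ polynomials, let $D(\cdots)$ be the determinant of their coefficients of $x^0,\dots,x^{N+J}$. Put
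$$D_1=D(x^{j_1}g_{k_1},\dots,x^{j_N}g_{k_N},\,f,xf,\dots,x^Jf),$$
$$D_0=D\Big(\frac f{x+t_1},\dots,\frac f{x+t_N},\,f,xf,\dots,x^Jf\Big).$$
A nontrivial combination of the polynomials in $D_0$ equals $wu$, where $w=f/\prod_i(x+t_i)$ and $u\neq0$ has degree at most $N+J$. Since $w(0)\ne0$, it is not divisible by $x^{N+J+1}$. Hence $D_0\ne0$.

In the TN chain, $x^{j_s}g_{k_s}$ comes after exactly $j_s+1$ of the polynomials $f,\dots,x^Jf$. Therefore $(-1)^{\sum(j_s+1)}D_1\ge0$. On the other hand, by (4),
$$x^jg_k\equiv\sum_i(-t_i)^{j+1}\rho_{k,i}\,\frac f{x+t_i}\qquad(0\le j\le J)$$
modulo the span of $f,\dots,x^Jf$. It follows that
$$0\le(-1)^{\sum(j_s+1)}D_1=D_0\,t_1\cdots t_N\,\det\big(t_i^{\,j_s}\rho_{k_s,i}\big)_{s,i}.$$
So all the nonzero minors under consideration have the same sign. The determinant (5) is a sum of such minors, so this sign is positive.

*Step 2: minors on consecutive columns.* Fix $q$ rows, and let $\delta$ be their minor on the columns $u+1,\dots,u+q$. Put $v=N-u-q$. For large $\ell$, place $\Sigma_{-\ell},\dots,\Sigma_{-\ell+u-1}$ above these rows and $\Sigma_\ell,\dots,\Sigma_{\ell+v-1}$ below them. The resulting $N\times N$ determinant is nonnegative, by Step 1 and multilinearity.

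Expand it along the three groups of rows. The terms are indexed by ordered partitions $(A,B,C)$ of the columns into sets of sizes $u,q,v$. Each term is a constant independent of $\ell$ times
$$\Big(\prod_{i\in C}t_i\Big/\prod_{i\in A}t_i\Big)^{\ell}.$$
The base of this power has a unique maximum, at $A=\{1,\dots,u\}$ and $C=\{u+q+1,\dots,N\}$. The corresponding constant is $\delta$ times two positive weighted Vandermonde determinants. Letting $\ell\to\infty$ gives $\delta\ge0$.

Lemma 5 completes the proof. ∎

*Proof of Theorem 4.* We may assume $H\ne0$. Suppose first that some $f$ satisfies (3). By (4),
$$\frac H{xf}=\pi(x)+\sum_{i=1}^N\frac{r_i}{x+t_i},\qquad r_i=\sum_{j,k}c_{j,k}\,t_i^{\,j}\rho_{k,i},$$
where $\pi$ is a polynomial of degree less than $J$. Proposition 6 and (T2) give $\operatorname{var}(r)\le\operatorname{var}((c_{j,k}))$.

Let $N'$ be the number of nonzero $r_i$. The reduced numerator of $H/(xf)$ has degree at most $N'-1+J$. It has a zero between any two consecutive poles whose residues have the same sign. So it has at least $N'-1-\operatorname{var}(r)$ negative zeros. Since $Z(xf)=0$, we obtain $Z(H)\le J+\operatorname{var}(r)$.

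In general, repeat $g_1$ and call the first copy $g_0$. This gives a TN chain of period $m+1$. Let $o_s$ and $e_s$ be the lowest and highest exponents in $g_s$. The $2\times2$ minors show that both are nondecreasing in $s$. Each increases by one over a period, so each jumps exactly once per period.

For $\varepsilon>0$, each of the following operations produces another TN chain, by (T1).

- Replacing every $g_s$ by $g_s+\varepsilon g_{s-1}$ replaces $o_s$ by $o_{s-1}$ and fixes $e_s$.
- Replacing every $g_s$ by $g_s+\varepsilon g_{s+1}$ replaces $e_s$ by $e_{s+1}$ and fixes $o_s$.

After at most $m$ operations of each kind, $o_s$ jumps between $s=0$ and $s=1$, and $e_s$ jumps between $s=m$ and $s=m+1$. Up to a common power of $x$, the new $(g_0,g_1,\dots,g_m)$ then satisfies (3).

So the bound holds for the corresponding Laurent polynomial $H_\varepsilon$. As $\varepsilon\to0$, we have $H_\varepsilon\to H$ locally uniformly on the open set $\mathbb C\setminus(-\infty,0]$. By Hurwitz's theorem, $Z(H)\le Z(H_\varepsilon)$ for small $\varepsilon$. ∎

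## 4. Proof of Theorem 1

The standard recursion for producing interlacing sequences (see [SV]) also preserves full interlacing. The proof uses column differences, as in Whitney's reduction theorem [W].

**Lemma 7.** *If $(g_s)$ is a TN chain of period $m$, then so is $G_s=g_s+g_{s+1}+\dots+g_{s+m-1}$.*

*Proof.* Put $C_{s,l}=\sum_{u\ge s}[x^l]g_u$, a finite sum. The matrix $C$ is TN by (T1), because a triangular matrix of ones is TN. Moreover
$$[x^l]G_s=C_{s,l}-C_{s+m,l}=C_{s,l}-C_{s,l-1}.$$
Fix rows $s_1<\dots<s_q$ and columns $l,\dots,l+q$. If $s_0$ is sufficiently negative, then row $s_0$ of $C$ is constant on these columns, with value $G_0(1)>0$. Subtracting from each column its predecessor gives
$$0\le\det(C_{s_i,l+j})_{0\le i,j\le q}=G_0(1)\det\big([x^{l+j}]G_{s_i}\big)_{1\le i,j\le q}.$$
The columns of $([x^l]G_s)$ are distinct shifts of one nonzero finitely supported vector, so they are independent. Apply Lemma 5 to each finite interval of columns. ∎

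**Lemma 8.** *Let $n\ge1$, and let $T_n=U_r^nL_n$ with $r\ge1$, or $T_n=U_r^n$ with $r\ge n$. Then:*

1. *$T_n((1-x)q)=(1-x)T_{n-1}q$ for $q\in\mathbb R_{n-1}[x]$;*
2. *$T_nI_n=I_nT_n$;*
3. *$(T_n1,T_nx,\dots,T_nx^n)$ is fully interlacing.*

Parts 1 and 2 are standard. Part 3 is closely related to the total positivity of spline refinement matrices [Ji] and of the matrices of these operators [LM]. We give a direct proof.

*Proof.* The definition of $p_{n,k}$ gives $p_{0,0}=1$ and
$$p_{n,k+1}-p_{n,k}=(x-1)p_{n-1,k},\qquad p_{n,n}=xp_{n,0}.\tag{6}$$
Summing the differences yields the familiar recursion
$$p_{n,k}=x\sum_{i=0}^{k-1}p_{n-1,i}+\sum_{i=k}^{n-1}p_{n-1,i},\qquad0\le k\le n.\tag{7}$$
For $L_n$, part 1 is (6), and part 2 follows from (7) by induction. For part 3, use induction and apply Lemma 7 to the chain of period $n$ with $g_i=p_{n-1,i}$ for $0\le i<n$. By (7), $G_k=p_{n,k}$ for $0\le k\le n$. The matrix required in part 3 is that of $(G_s)$ with some rows repeated.

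For $U_r^n$, part 1 follows from $S_r((1-x^r)q)=(1-x)S_rq$. Part 2 follows from the symmetry of $1+\dots+x^{r-1}$. For part 3, put $u^{(n)}_s=U_r^n(x^s)$ for all $s\in\mathbb Z$, using the same defining formula. Then
$$u_s^{(1)}=x^{\lceil s/r\rceil},\qquad u_s^{(n+1)}=u_s^{(n)}+\dots+u_{s+r-1}^{(n)}.$$
By Lemma 7, $(u_s^{(n)})$ is a TN chain of period $r$ for all $r,n\ge1$. We have $x^jU_r^n(x^k)=u^{(n)}_{rj+k}$. If $0\le k\le n\le r$, then $rj+k$ is nondecreasing in the lexicographic order on $(j,k)$. This proves part 3.

For $U_r^nL_n$, parts 1 and 2 follow by composition. Since $x^jU_r^np_{n,k}=U_r^n(x^{rj}p_{n,k})$, the matrix in part 3 is the product of the TN matrices $([x^s]x^{rj}p_{n,k})$ and $([x^l]u_s^{(n)})$. ∎

*Proof of Theorem 1.* By (1) and Lemma 8,
$$h=\sum_kc_kT_dx^k,\qquad b=\sum_k\beta_kT_{d-1}x^k,\qquad(1-x)a=\sum_kc_kT_dx^k-x\sum_kc_{d-k}T_dx^k.$$
Theorem 4 with $J=0$ gives the bounds for $h$ and $b$. If $a\ne0$, the case $J=1$ gives
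$$1+Z(a)\le1+\operatorname{var}(c_0,\dots,c_d,c_d,\dots,c_0)=1+2\operatorname{var}(c).$$

For sharpness, let $T_d=L_d$, which is injective. If $c=(1-x)^v$, then $(1-x)^v$ divides $h\neq0$, so $Z(h)=v=\operatorname{var}(c)$.

Next take $c=x\beta$ with $\beta=(1-x)^{2v}(1+x)^{d-1-2v}$. Then $\operatorname{var}(\beta)\le2v$ by (T2), and $(1-x)^{2v}$ divides $b\ne0$. So $Z(b)=2v=\operatorname{var}(\beta)$.

Finally, let $2v\le d$. Divisibility by $(1-x)^{2v}$ imposes $v$ linear conditions on $I_d$-symmetric polynomials. So there is a nonzero $c\in\mathbb R_v[x]$ such that $(1-x)^{2v}$ divides $a$. Suppose $a=0$, that is, $h=xI_dh$. Then the polynomial $\sum_kc_km^k(m+1)^{d-k}$ in $m$ vanishes at $0$ and equals $\sum_kc_k(m-1)^{d-k}m^k$. It is therefore divisible by $m(m^2-1)^{d-v}$, whose degree exceeds $d$. This is impossible. Hence $a\ne0$, and $2v\le Z(a)\le2\operatorname{var}(c)\le2v$. ∎

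## 5. Proofs of Theorems 2 and 3

For $n\ge1$, $A_n=p_{n,0}$ is the Eulerian polynomial. It has degree $n-1$ and simple zeros $-t_i$, where $0<t_1<\dots<t_{n-1}$ and $t_it_{n-i}=1$. Put
$$E^n_i(q)=(-1)^iq(-t_i),\qquad E^n(q)=(E_1^n(q),\dots,E_{n-1}^n(q)).$$
Directly from the definition,
$$I_nq=q\ \Rightarrow\ E_i^n(q)=t_i^{\,n}E_{n-i}^n(q),\qquad I_{n+1}q=q\ \Rightarrow\ E_i^n(q)=-t_i^{\,n+1}E_{n-i}^n(q).\tag{8}$$

For $q\in\mathbb R_n[x]$, expand $q/A_n$ in the form (2), with coefficients of arbitrary sign. Then $\rho_0=q(0)$, $\rho_\infty=[x^n]q$, and $\rho_i=E_i^n(q)/|t_iA_n'(-t_i)|$.

Let $\mathcal C_n$ be the cone of those $q$ for which all these coefficients are nonnegative. Every $q\in\mathcal C_n$ has nonnegative coefficients. It is also real-rooted, because $q/A_n$ is either constant or has positive imaginary part on the upper half-plane.

For $n\ge2$, the sequence $(A_n,p_{n,1},\dots,p_{n,n-1})$ satisfies (3). All zeros of $A_n$ occur as poles in (4), because $p_{n,1},\dots,p_{n,n-1}$ is a basis of $x\mathbb R_{n-2}[x]$. Proposition 6 with $j=0,1$ shows that the matrix with rows
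$$E^n(p_{n,1}),\dots,E^n(p_{n,n-1}),\ E^n(-xp_{n,1}),\dots,E^n(-xp_{n,n-1})\tag{9}$$
is TN. Also $E^n(p_{n,0})=E^n(p_{n,n})=0$. Consequently, for $n\ge1$ and $0\le k\le n$, the $I_n$-symmetric polynomials
$$a_{n,k}=\frac{p_{n,k}-xp_{n,n-k}}{1-x},\qquad s_{n,k}=p_{n,k}+p_{n,n-k}$$
belong to $\mathcal C_n$.

In the next two lemmas, $n\ge2$, $M=\lfloor n/2\rfloor$, and $\phi_{n,k}$ denotes either of these two families.

**Lemma 9.** *The sequence $w_k=E_M^n(\phi_{n,k})$, $0\le k\le n$, is concave. It satisfies $w_0=w_n=0$ and $w_k>0$ for $0<k<n$.*

*Proof.* We already know that $w_0=w_n=0$ and $w_k\ge0$. The $\phi_{n,k}$ span all $I_n$-symmetric polynomials, and $x^M(1+x)^{n-2M}$ does not vanish at $-t_M$. So $w\not\equiv0$, and strict positivity will follow from concavity.

Concavity is clear for $n=2$. Let $n\ge3$ and $n'=n-2$. By (6),
$$w_{k+1}-2w_k+w_{k-1}=(1+t_M)^2(-1)^M\phi_{n',k-1}(-t_M).$$
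If $n$ is even, then $-t_M=-1$ is the $(M-1)$st zero of $A_{n'}$. The right side is then nonpositive, because $\phi_{n',k-1}\in\mathcal C_{n'}$.

Let $n$ be odd. Let $-\tau\in(-1,0)$ be the $(M-1)$st zero of $A_{n'}$, or put $\tau=0$ if $M=1$. On $[-1,-\tau)$ the polynomial $A_{n'}$ has sign $(-1)^{M-1}$. The function $\phi_{n',k-1}/A_{n'}$ is nondecreasing there, and it vanishes at $-1$ by symmetry. Hence $(-1)^M\phi_{n',k-1}\le0$ on $[-1,-\tau]$. Since $t_M<1$, it remains to prove $t_M\ge\tau$ for $M\ge2$.

Put $q_j=p_{n',j}+xp_{n',n'-j}$. Two applications of (7) give
$$A_n=\sum_{j=0}^{n'}(j+1)q_j .$$
The vector $E^{n'}(q_j)$ is zero, or is a row of (9) for $n'$ minus a later row. By (T2), it cannot have a negative entry followed by a positive one. Since $I_{n'+1}q_j=q_j$, (8) shows that its entries in positions $M-1$ and $M$ have opposite signs or both vanish. Thus $E^{n'}_{M-1}(q_j)\ge0$.

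Summing gives $(-1)^{M-1}A_n(-\tau)\ge0$. But $(-1)^MA_n(-1)>0$, so $A_n$ has a zero in $(-1,-\tau]$. Therefore $t_M\ge\tau$. ∎

**Lemma 10.** *Let $K=n-1$ if $\phi=a$, and $K=M$ if $\phi=s$. For each $i$, the sequence $E_i^n(\phi_{n,k})/k$, $1\le k\le K$, is nonnegative and nonincreasing.*

*Proof.* Put $F_k=E_i^n(\phi_{n,k})\ge0$. By Lemma 9, $w_k/k$ is positive and nonincreasing. So it suffices to show that $F_k/w_k$ is nonincreasing. This is trivial for $i=M$, and by (8) we may assume $i<M$.

Suppose $F_k/w_k<F_{k+1}/w_{k+1}$ for some $1\le k<K$. Choose $\lambda$ with $F_k/F_{k+1}<\lambda<w_k/w_{k+1}$, and put $q=\phi_{n,k}-\lambda\phi_{n,k+1}$. By (8), $E^n(q)$ has signs $-,+,-$ in positions $i<M<n-i$.

If $\phi=s$, then $E^n(q)$ is the combination of rows $k,\,k+1,\,n-k-1,\,n-k$ of (9) with coefficients $1,-\lambda,-\lambda,1$. The middle two rows may coincide.

If $\phi=a$, then $E^n((1-x)q)$ has the same signs as $E^n(q)$. It is the combination, with the same coefficients, of rows $k,\,k+1$ of the first half of (9) and rows $n-k-1,\,n-k$ of the second half.

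In both cases the coefficient vector has sign pattern $+,-,+$. This contradicts (T2). ∎

*Proof of Theorem 2.* We have $a=\sum_kc_ka_{d,k}$ and $a(0)=[x^d]a=c_0\ge0$. By Lemma 10 and summation by parts,
$$E_i^d(a)=\sum_{k=1}^{d-1}(kc_k)\,\frac{E_i^d(a_{d,k})}k\ge0 .$$
So $a\in\mathcal C_d$.

Now let $n=d-1$ and $M=\lfloor n/2\rfloor$. Then $b=L_n\beta=\sum_{k=0}^M\beta_k's_{n,k}$, where $\beta_k'=\beta_k$, except that $\beta_M'=\beta_M/2$ if $n$ is even. All partial sums $\sum_{k=1}^jk\beta_k'$ are nonnegative, since for even $n$ the last one is the mean of two nonnegative partial sums. Lemma 10 and summation by parts give $E_i^n(b)\ge0$. Finally, $b(0)=[x^n]b=c_d-c_0\ge0$. So $b\in\mathcal C_n$. ∎

*Proof of Theorem 3.* Necessity is the standard fact that a symmetric real-rooted polynomial with nonnegative coefficients has nonnegative $\gamma$-coefficients.

For sufficiency, put $n=d-1$ and note that $\gamma_0=b(0)=\beta_0>0$. It is enough to prove $Z(b)=0$. Theorem 1 gives this if all $\beta_k\ge0$, and it gives $Z(b)\le2$ in any case.

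Suppose $\gamma_M>0$. Let $y_1,\dots,y_M$ be the zeros of $\sum\gamma_jy^j$. They are nonzero, and
$$b=\gamma_M(1+x)^{n-2M}\prod_{j}\big(x-y_j(1+x)^2\big).$$
A factor with $y_j<0$ has two negative zeros. Every other factor has two zeros off $(-\infty,0]$. So at most one $y_j$ is not negative. Such a $y_j$ would be real and positive, contradicting $\gamma_0\gamma_M>0$. Hence $Z(b)=0$.

Suppose $\gamma_M=0$ and $\beta_k<0$ for some $1\le k\le M$. The top $\gamma$-coefficient of $s_{n,k}$ is positive. Indeed, for even $n$ it equals $w_k$ from Lemma 9. For odd $n$ it equals $(-1)^MA_n(-1)\cdot(s_{n,k}/A_n)'(-1)$, which is positive because $s_{n,k}/A_n$ is a nonconstant function of the form (2). So the previous case applies to $b+\varepsilon s_{n,k}$ for small $\varepsilon>0$. Let $\varepsilon\to0$. ∎

**Remark.** The weights in Theorem 2 cannot be dropped. Let $n=d-1\ge6$ be even and $\phi=s$. Since $s_{n-2,0}(-1)=0$, the proof of Lemma 9 gives $w_2=2w_1$. If $\beta_3=\dots=\beta_M=0$, then $\gamma_M=w_1(\beta_1+2\beta_2)$. So in this case the inequality $\beta_1+2\beta_2\ge0$ is necessary.

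## 6. Interlacing cannot be added to the conclusion

A symmetric decomposition $h=a+xb$ with nonnegative coefficients is *interlacing* if $b\prec a$. By [BS, Theorem 2.6], this is equivalent to each of $a\prec h$ and $b\prec h$.

### Zonotopes

Brändén and Solus proved that the $h^*$-polynomial of a lattice zonotope with an interior lattice point has a real-rooted decomposition. In [BS, Section 4.3] they ask whether it is interlacing, and prove this for centrally symmetric lattice zonotopes. In general the answer is no.

Take the zonotope generated by $(2,-2,-1)$, $(0,2,-1)$ and $(0,0,2)$. By Stanley's formula, the coefficient of $m^k$ in its Ehrhart polynomial is the sum, over $k$-sets of generators, of the gcd of their maximal minors. This gives
$$1+(1+1+2)m+(2+4+4)m^2+8m^3,\qquad h^*=1+19x+27x^2+x^3 .$$
There is one interior lattice point. The polynomial $a=1+19x+19x^2+x^3$ has three distinct negative zeros, while $b=8x$ has none. So $b\not\prec a$.

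### Doubly Cohen–Macaulay complexes

Larson and Stapledon [LS] answered negatively a question of [AT] on the $h$-vectors of doubly Cohen–Macaulay complexes. We show that interlacing itself can fail for their barycentric subdivisions.

Start with the join of three isolated points and eleven pairs of isolated points. This is the complex of a coloop-free matroid, so it is doubly Cohen–Macaulay. Perform $N$ stellar subdivisions of facets. The result is still doubly Cohen–Macaulay, since this property is topological [S, Proposition III.3.7]. Its $h$-polynomial is
$$c=(1+2x)(1+x)^{11}+N(x+\dots+x^{11}).$$
Here $d=12$ and $\beta=(1+x)^{11}$, so
$$b=(1-x)^{12}\sum_{m\ge0}(2m+1)^{11}x^m=1+b_1x+b_2x^2+\cdots,$$
with $b_1=177135$ and $b_2=46702427$. As $N\to\infty$, $L_{12}c/N$ tends to
$$A_{13}-(1+x)A_{12}=4094x+997372x^2+34867494x^3+\cdots=:4094\,xQ .$$
Thus $Q=1+q_1x+q_2x^2+\cdots$ with $0<q_1<244$ and $q_2<8600$.

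If $b\prec L_{12}c$ for infinitely many $N$, then $b\prec xQ$. By (2), $Q/b=\sum_i\rho_i/(x+t_i)$ with $\rho_i\ge0$ and $t_i>0$. Write $Q/b=1-\mu_1x+\mu_2x^2-\cdots$. The Cauchy–Schwarz inequality gives $\mu_2\ge\mu_1^2$. But
$$\mu_2-\mu_1^2=q_2+q_1b_1-b_2-q_1^2<8600+244\cdot177135-46702427<0 .$$
So the decomposition is not interlacing for large $N$.

### Jochemko's question

Suppose $c$ has degree $s\le d$ and nonnegative coefficients, and that for all $i$
$$c_d+\dots+c_{d-i+1}\le c_0+\dots+c_i\le c_s+\dots+c_{s-i}.$$
Jochemko [Jo, Question 1] asks whether $U_r^{d+1}c$ has an interlacing decomposition with respect to $d$ whenever $r\ge d+1$. The answer is no.

Take $d=s=6$, $r=7$ and $c=1+x^6+Nx^3+N^2(x+x^6)$, which satisfies the inequalities. By [Jo, Theorem 1.1 and Proposition 3.2], the decomposition of $U_7^7c$ has nonnegative coefficients, and its first part is $U_7^6(1+Nx^3+x^6)$. If it were interlacing for infinitely many $N$, then in the limit $f\prec g$, where
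$$f=U_7^6(x^3)=126x+3612x^2+\cdots,\qquad g=U_7^7(x+x^6)=931x+23618x^2+\cdots .$$
But $23618/931<26<3612/126$, so $g/f$ is strictly decreasing near $0$. This is a contradiction.
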